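\documentclass[11pt,reqno]{amsart}
\usepackage[margin=0.8in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\numberwithin{equation}{section}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hall}{\operatorname{Hall}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PSp}{\operatorname{PSp}}
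\newcommand{\St}{\operatorname{St}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\x}{{\cdot}}

\title{Normal Hall subgroups and permutation characters of arbitrary $\pi$-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $H$ be any $\pi$-subgroup of a finite group $G$. We prove that all irreducible constituents of $1_H^G$ have $\pi'$-degree if and only if $G$ has a normal Hall $\pi$-subgroup $K$ with $K'\le H$. We also prove that a Hall subgroup $H$ is normal if and only if no irreducible constituent of $1_H^G$ vanishes on an element of $H$ of prime power order.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, let $\pi$ be a set of primes, and let $H$ be a $\pi$-subgroup of $G$. We ask when all irreducible constituents of $1_H^G$ have $\pi'$-degree. For $H=1$ the answer is the It\^o--Michler theorem. Malle and Navarro \cite{MN12} showed that when $H$ is a Sylow $p$-subgroup and $\pi=\{p\}$, the condition holds exactly when $H$ is normal. Yang \cite{Yang}, completing work of Liu, Yang and Zhang \cite{LYZ}, extended this to Hall $\pi$-subgroups. Our main result, Theorem~\ref{thm:main}, removes the Hall hypothesis.

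\begin{quote}
If $H$ is any $\pi$-subgroup of $G$, then all irreducible constituents of $1_H^G$ have $\pi'$-degree if and only if $G$ has a normal Hall $\pi$-subgroup $K$ with $K'\le H$.
\end{quote}

Thus the existence of a Hall $\pi$-subgroup becomes part of the conclusion, and the three theorems above are special cases. For a nonabelian simple group $S$, what has to be proved is the following.

\begin{quote}
If $1<H<S$, then some irreducible constituent of $1_H^S$ has degree not coprime to $|H|$.
\end{quote}

Malle and Navarro also proved that a Sylow subgroup $P$ is normal if no irreducible constituent of $1_P^G$ has a zero on $P$. This extends a theorem of Dolfi, Pacifici, Sanus and Spiga \cite{DPSS}; further refinements for Sylow subgroups are in \cite{GLLV,DTZ}. Our second result, Theorem~\ref{thm:zeros}, is the version for Hall subgroups.

\begin{quote}
A Hall $\pi$-subgroup $H$ of $G$ is normal if and only if no irreducible constituent of $1_H^G$ vanishes on an element of $H$ of prime power order.
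\end{quote}

A character of $\pi'$-degree has no zero on a $\pi$-element of prime power order, so this also strengthens Yang's theorem.

The proof in \cite{Yang} runs through the classification of Hall subgroups of the classical groups. That route is not available for arbitrary subgroups. Nor can one pass to a maximal overgroup, since this changes the set of primes.

Suppose first that $S$ is of Lie type in characteristic $p$ and that $p\nmid|H|$. We divide the permutation character by the Steinberg character and expand the quotient on a maximal torus. A negative value of the Steinberg character then produces the required constituent, with no information on the structure of $H$. The tori come from primitive prime divisors, as in \cite{MT08} and many other papers. Now suppose that $p$ divides $|H|$. We show that a counterexample is transitive on the Borel subgroups, and obtain a contradiction in the dual group.

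For alternating groups we count orbits on subsets. For sporadic groups we use the projective cover of the trivial module at primes not dividing $|H|$; for a related use of modular characters see \cite{DTZ}. Both theorems depend on the classification of finite simple groups and on the Sylow case, which we do not reprove. The classification of Hall subgroups enters only in Theorem~\ref{thm:zeros}.

\section{Projective characters and real characters}

We write $\pi(X)$ for the set of prime divisors of $|X|$. Until the end of Section~\ref{sec:hall}, $S$ is a nonabelian finite simple group, and
\[
1<H<S,\qquad \pi=\pi(H),\qquad \vartheta=1_H^S.
\]
An irreducible character \emph{occurs} if it is a constituent of $\vartheta$, that is, if it has a nonzero $H$-fixed vector. We call $H$ \emph{bad} if every character that occurs has $\pi'$-degree.

We call $\chi\in\Irr(S)$ \emph{$\pi$-vanishing} if there is a $\pi$-element $x$ of prime power order such that $\chi(x^a)=0$ for all $a\in\Aut(S)$. A character of $r$-defect zero with $r\in\pi$ is $\pi$-vanishing. If $x$ is an $r$-element, then $\chi(x)\equiv\chi(1)$ modulo any prime ideal above $r$. Hence the degree of a $\pi$-vanishing character is divisible by a prime in $\pi$.

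For $\ell\in\pi(S)$, let $\Psi_\ell$ be the ordinary character of the projective cover of the trivial module in characteristic $\ell$. It contains $1_S$ once, and $\ell$ divides $\Psi_\ell(1)$. If the Sylow $\ell$-subgroups are cyclic, then $\Psi_\ell$ is multiplicity free and can be read from the Brauer tree of the principal block.

\begin{lemma}\label{lem:proj}
If $K\le S$ and $\ell\nmid|K|$, then $\Psi_\ell$ is a summand of $1_K^S$.
\end{lemma}

\begin{proof}
In characteristic $\ell$ the permutation module on $S/K$ is projective and maps onto the trivial module.
\end{proof}

\begin{lemma}\label{lem:real}
If $|H|$ is odd, then every real-valued $\chi\in\Irr(S)$ of odd degree occurs.
\end{lemma}

\begin{proof}
The nonprincipal irreducible characters of $H$ are not real, so they appear in $\chi_H$ in conjugate pairs. Hence $[\chi_H,1_H]\equiv\chi(1)\pmod2$.
\end{proof}

\begin{lemma}\label{lem:bad}
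Suppose that $H$ is bad.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every character that occurs has degree dividing $|S|_{\pi'}$. In particular, $\pi\ne\pi(S)$.
\item No prime divides the degrees of all nonprincipal characters that occur.
\item $|\pi|\ge2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is clear, since $\vartheta\ne1_S$. A prime $\ell$ as in (ii) would lie in $\pi(S)\setminus\pi$ and so divide $\vartheta(1)$, whereas $\vartheta(1)\equiv1\pmod\ell$. If $H$ lies in a Sylow $r$-subgroup $R$, then every constituent of $1_R^S$ occurs, and one of them has degree divisible by $r$ by the theorem of Malle and Navarro. This proves (iii).
\end{proof}

\section{Alternating groups}

We use standard facts on the characters $\chi^\lambda$ of $S_n$; see \cite{JK}. Let $H\le A_n$. If $\chi^\lambda$ has a nonzero $H$-fixed vector, then a character of $A_n$ of degree $\chi^\lambda(1)$ or $\chi^\lambda(1)/2$ occurs. The second alternative requires $\lambda$ to be self-conjugate, which does not happen for two-row partitions when $n\ge5$. For $1\le k\le n/2$ we have
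\[
\chi^{(n-k,k)}(1)=\binom nk-\binom n{k-1},\qquad [\chi^{(n-k,k)}_H,1_H]=o_k-o_{k-1},
\]
where $o_k$ is the number of $H$-orbits on $k$-subsets.

\begin{proposition}\label{prop:alt}
If $S=A_n$ with $n\ge5$, then $H$ is not bad.
\end{proposition}

\begin{proof}
Assume that $H$ is bad, and suppose first that $H$ is transitive. We show by induction that $o_k=1$ for all $k\le n/2$. Let $o_k=1$ with $2\le k+1\le n/2$, so that $\binom nk$ divides $|H|$. Since
\[
(k+1)\binom n{k+1}=(n-k)\binom nk,\qquad \binom nk>k+1,
\]
the numbers $\binom nk$ and $\binom n{k+1}$ are not coprime. Thus $\chi^{(n-k-1,k+1)}(1)$ is not coprime to $|H|$, and $o_{k+1}=o_k=1$.

By \cite{BP55}, a group of degree $n\ge5$ which is transitive on $k$-subsets for every $k$, and does not contain $A_n$, is $\operatorname{AGL}_1(5)$ with $n=5$, $\PGL_2(5)$ with $n=6$, or $\PSL_2(8)$ or $\operatorname{P\Gamma L}_2(8)$ with $n=9$. The first two contain odd permutations. In the last two cases $|S|_{\pi'}=5$, while the least nontrivial degree of $A_9$ is $8$. This contradicts Lemma~\ref{lem:bad}(i).

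Hence $H$ is intransitive. Then $\chi^{(n-1,1)}$ occurs, so $|H|$ is coprime to $n-1$, and no orbit has length $n-1$. Since $H\ne1$, there is an $H$-invariant set $\Delta$ of size $b$ with
\[
n/2\le b\le n-2.
\]
By Young's rule $\chi^{(n-2,2)}$ occurs, so $|H|$ is also coprime to $n(n-3)/2$.

Suppose that $|H|$ is odd, and let $r\in\pi$. Then $r\nmid n$, so $r$ divides $\binom{n-1}{r-1}$. This is the degree of the irreducible $S_n$-module $\Lambda^{r-1}V$, where $V$ is the real deleted permutation module. Every nontrivial irreducible real $H$-module has complex type, and so carries a nondegenerate invariant alternating form. Hence there is an $H$-fixed $\omega\in\Lambda^2V$ of rank $2\lfloor(n-1)/2\rfloor$. The exterior power $\omega^{(r-1)/2}$ is a nonzero $H$-fixed vector in $\Lambda^{r-1}V$. As $r$ is odd, a character of degree divisible by $r$ occurs, a contradiction.

It remains to consider $|H|$ even. Then $n-1$ and $n(n-3)/2$ are odd, so $n\equiv2\pmod4$. Put
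\[
j=\min\{n/2-1,\ b-n/2+1\}.
\]
We have $1\le j\le b/2$, and $j=b/2$ only if $j=n/2-1$, which is even. Let $1\le i\le j$, let $k$ be the even member of $\{i,i+1\}$, and put $\lambda=(n-k-1,k,1)$. Then
\[
n-k-1\ge b-i\ge k\ge i\ge1.
\]
By Pieri's rule, the restriction of $\chi^\lambda$ to $S_{n-b}\times S_b$ contains $1\times\chi^{(b-i,i)}$.

The first-column hook lengths $n-k+1$, $k+1$, $1$ of $\lambda$ are odd, so its $2$-core is $(3,2,1)$. Therefore $\chi^\lambda(1)$ is divisible by the $2$-part of $n!/(n-6)!$, and hence by $16$. It follows that $\chi^\lambda$ has no nonzero $H$-fixed vector. The same is then true of the character $\chi^{(b-i,i)}$ of $\operatorname{Sym}(\Delta)$, for $1\le i\le j$.

Thus $H$ is transitive on the $j$-subsets of $\Delta$, and $\binom b{n/2-1}=\binom bj$ divides $|H|$. Since $n/2$ is coprime to $|H|$, the identity
\[
(b+1)\binom b{n/2-1}=\frac n2\binom{b+1}{n/2}
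\]
shows that $n/2$ divides $b+1$. This is impossible, because $n/2<b+1<n$.
\end{proof}

\section{Groups of Lie type in nondefining characteristic}

In this section and the next, $S$ is of Lie type over $\mathbb F_q$ in characteristic $p$, and is not the Tits group. We regard $\Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\PSL_2(9)$, $\PSU_3(3)$ and $\PSL_2(8)$. Then $S=G/Z$, where $G=\mathbf G^F$ with $\mathbf G$ simple and simply connected, and $Z=Z(G)$. Let $G^*$ be the dual group. We view $\vartheta$ as the permutation character of $G$ on the cosets of the preimage $\hat H$ of $H$.

The following facts can be found in \cite{Carter85,DM20}. The Steinberg character $\St$ vanishes off the semisimple elements. For semisimple $t$,
\[
\St(t)=(-1)^{\delta(t)}|C_G(t)|_p,
\]
where $\delta(t)$ is the difference between the relative ranks of $\mathbf G$ and $C_{\mathbf G}(t)$. If $T$ is a maximal torus of $G$ and $\lambda\in\Irr(T)$, then
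\begin{equation}\label{eq:st}
\St\cdot R_T^G(\lambda)=\pm\lambda^G,
\end{equation}
and $R_T^G(\lambda)$ vanishes on the semisimple elements that are not conjugate into $T$. The character $\lambda$ corresponds to an element $s$ of the same order in the dual torus $T^*\le G^*$. For every irreducible constituent $\chi$ of $R_T^G(\lambda)$,
\begin{equation}\label{eq:jordan}
|G^*:C_{G^*}(s)|_{p'}\ \text{ divides }\ \chi(1).
\end{equation}
If $C_{G^*}(s)=T^*$, then $\pm R_T^G(\lambda)$ is irreducible.

\begin{lemma}\label{lem:key}
Assume that $p\notin\pi$. Let $T$ be a maximal torus of $G$, and let $t\in T$ satisfy $\vartheta(t)=0$ or $\St(t)<0$. Then there exists $\lambda\in\Irr(T)$ such that
\[
\lambda(t)\ne1,\qquad [\vartheta,R_T^G(\lambda)]\ne0.
\]
\end{lemma}

\begin{proof}
Since $\hat H$ is a $p'$-group, $\vartheta$ vanishes off the semisimple elements. Hence $\vartheta=\varphi\cdot\St$ for a class function $\varphi$. By \eqref{eq:st} and Frobenius reciprocity,
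\[
[\vartheta,R_T^G(\lambda)]=\pm[\varphi,\lambda^G]=\pm[\varphi_T,\lambda].
\]
If the assertion failed, $\varphi_T$ would be a combination of linear characters trivial at $t$, and so $\varphi(t)=\varphi(1)$. But $\varphi(t)\le0<\varphi(1)$.
\end{proof}

\begin{lemma}\label{lem:tori}
Suppose that $G$ is not $\SL_2(q)$, $\Sp_4(3)$ or $\SU_4(2)$. There are an integer $m$ and a nonempty set $\cP\subseteq\pi(S)\setminus\{p\}$ of primes not dividing $|Z|$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\ell\in\cP$, then the centralizer of any element of order $\ell$ in $G$ or in $G^*$ is a maximal torus of order $m$.
\item If $r\in\pi(S)$ and $r\notin\cP\cup\{p\}$, then $S$ has an $r$-element whose centralizer has order divisible by no prime in $\cP$.
\item Unless $G=\SU_3(5)$, there is a semisimple $t\in G$ with $\St(t^m)<0$.
\end{enumerate}
\end{lemma}

\begin{table}[ht]
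\small
\[
\begin{array}{l|c|c|c|l|c}
G&e&m&t&\text{centralizer of }t&\delta(t)\\ \hline
\SL_n,\ n\ge3\text{ odd}&n&(q^n-1)/(q-1)&\mathrm L&&\\
\SL_n,\ n\ge4\text{ even}&n-1&q^{n-1}-1&4&\GL_1(q^4)\times\GL_{n-4}(q)&3\\
\SU_3&6&q^2-q+1&\mathrm L&&\\
\SU_n,\ n\ge5\text{ odd}&2n&(q^n+1)/(q+1)&4&\GL_1(q^4)\times\GU_{n-4}(q)&1\\
\SU_n,\ n\ge4\text{ even}&2n-2&q^{n-1}+1&4&\GL_1(q^4)\times\GU_{n-4}(q)&1\\
B_n,C_n,\ n\ge3\text{ odd}&n&q^n-1&\mathrm L\text{ or }6&(q^3+1)\times B_{n-3}\text{ or }C_{n-3}&3\\
B_n,C_n,\ n\ge2\text{ even}&2n&q^n+1&\mathrm L\text{ or }6&(q^3+1)\times B_{n-3}\text{ or }C_{n-3}&3\\
D_n,\ n\ge5\text{ odd}&n&q^n-1&4&(q^2+1)\times{}^2D_{n-2}&3\\
D_n,\ n\ge4\text{ even}&n-1&(q^{n-1}-1)(q-1)&4&(q^2+1)\times{}^2D_{n-2}&3\\
{}^2D_n,\ n\ge4,\ n\not\equiv2\ (4)&2n&q^n+1&4&(q^2+1)\times D_{n-2}&1\\
{}^2D_n,\ n\ge6,\ n\equiv2\ (4)&2n&q^n+1&8&(q^4+1)\times D_{n-4}&3\\
G_2&3&\Phi_3&\mathrm L&&\\
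{}^3D_4,\ F_4&12&\Phi_{12}&\mathrm L&&\\
E_6&9&\Phi_9&\mathrm L&&\\
{}^2E_6&18&\Phi_{18}&8&\Phi_1\Phi_2\Phi_8&3\\
E_7&9&\Phi_1\Phi_9&18&\Phi_2\Phi_{18}&7\\
E_8&30&\Phi_{30}&\mathrm L&&
\end{array}
\]
\caption{Here $\Phi_i$ is the $i$th cyclotomic polynomial evaluated at $q$. In types $B_n$ and $C_n$ take L if $q\ne3$ and $6$ if $q=3$. The last two columns refer to the numerical entries for $t$. In type $A$ the centralizer is given in $\GL_n(q)$ or $\GU_n(q)$.}\label{tab:tori}
\end{table}

\begin{proof}
For $G={}^2B_2(q)$ or ${}^2G_2(q)$ put $m=q+\sqrt{pq}+1$. For $G={}^2F_4(q)$ put $m=q^2+q\sqrt{2q}+q+\sqrt{2q}+1$. In these cases $S=G\cong G^*$ has an anisotropic torus $T$ of order $m$, which is a Hall subgroup and is the centralizer of each of its nonidentity elements. So (a) and (b) hold with $\cP=\pi(T)$.

In the first two families, let $t$ generate the anisotropic torus of order $q-\sqrt{pq}+1$; then $\St(t^m)=-1$. The group ${}^2F_4(q)$ has relative rank $2$, so $\St$ is positive on $T$. Since $[\St,1_G]=0$, we have $\St(t)<0$ for some $t$. The order of $t$ is then prime to $m$, and $\St(t^m)=\St(t)$.

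For the other groups, take $e$ and $m$ from Table~\ref{tab:tori}, and let $\cP$ be the set of primes modulo which $q$ has order $e$. It is nonempty by Zsigmondy's theorem, and its members do not divide $|Z|$. In a classical group, an element of order $\ell\in\cP$ has distinct nontrivial eigenvalues on the natural module, and its fixed space has dimension at most $2$. This gives (a). For the exceptional groups, (a) is the usual description of the centralizer of a Sylow $\Phi_e$-torus; compare \cite[Lemma~2.3]{MT08}.

Let $\alpha$ be the highest root and let $X\cong\SL_2(q)$ be the corresponding subgroup of $G$. A noncentral semisimple $x\in X$ is conjugate in $\mathbf G$ to $\alpha^\vee(\mu)$ with $\mu^2\ne1$. We have $\langle\beta,\alpha^\vee\rangle\in\{0,\pm1\}$ for all roots $\beta\ne\pm\alpha$. Hence the roots of $C_{\mathbf G}(x)$ are those orthogonal to $\alpha$.

We prove (b). By (a), an element of $S$ that commutes with an element of order $\ell\in\cP$ lies in the image of a torus of order $m$. So we may assume that $r\mid m$. If $r\mid q^2-1$, take a noncentral $r$-element $x\in X$. For $\mathbf G$ of type $A_{n-1}$, $B_n$, $C_n$, $D_n$, $G_2$, $E_6$, $E_7$, the roots orthogonal to $\alpha$ form a system of type
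\[
A_{n-3},\quad A_1B_{n-2},\quad C_{n-1},\quad A_1D_{n-2},\quad A_1,\quad A_5,\quad D_6,
\]
respectively. The order formulas show that no prime in $\cP$ divides $|C_G(x)|$, and the image of $x$ is as required. In the rows with $e=12$ or $30$ and $G$ exceptional, every prime divisor of $m$ lies in $\cP$, so there is nothing more to prove.

If $r\mid m$ and $r\nmid q^2-1$, then $G$ is classical, and the order of $q$ modulo $r$ is a divisor $d$ of $e$ with $2<d<e$ and $e/d$ odd. Then $G$ has an element $x$ of order $r$ acting trivially on a subspace of at least two thirds of the dimension of the natural module. This dimension exceeds $2$. An element of order $r$ in the centralizer of an element of order $\ell\in\cP$ has fixed space of dimension at most $2$. So $x$ is as required.

We prove (c). Suppose that $x\in X$ is noncentral of order dividing $q+1$. Then $x$ lies in a maximal torus obtained from a maximally split one by twisting with the reflection $s_\alpha$. Since $s_\alpha$ fixes every root of $C_{\mathbf G}(x)$, this torus is maximally split in $C_{\mathbf G}(x)$. Hence $\delta(x)$ is odd and $\St(x)<0$. In the rows marked L, let $t\in X$ have order $q+1$. The order $(q+1)/\gcd(q+1,m)$ of $t^m$ exceeds $2$ unless $G=\SU_3(5)$, and (c) follows.

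In a row marked with a number $k$, the order of $t$ is a prime modulo which $q$ has order $k$. Such a prime exists and does not divide $m$, so $t^m$ and $t$ have the same centralizer. In the classical groups we take $t$ to act irreducibly on a $k$-dimensional subspace and trivially on a complement, except that in the unitary groups this subspace is the sum of two totally isotropic $2$-spaces. The centralizer is as listed, and $\delta(t)$ is odd in every row.
\end{proof}

\begin{proposition}\label{prop:nondef}
Assume that $p\notin\pi$ and that $S$ is not isomorphic to $A_5$ or $\PSp_4(3)\cong\PSU_4(2)$. Then a $\pi$-vanishing character occurs. In particular, $H$ is not bad.
\end{proposition}

\begin{proof}
Let $G=\SL_2(q)$ with $q\ge7$, and put $d=\gcd(2,q-1)$. If every prime in $\pi$ divides $(q+1)/d$, then an irreducible character of $S$ of degree $q+1$ has $r$-defect zero for all $r\in\pi$. It vanishes on $H\setminus\{1\}$ and therefore occurs. Otherwise some $r\in\pi$ divides $(q-1)/d$. Let $T=\langle t\rangle$ be a torus of order $q+1$. Since $\St(t^2)=-1$, Lemma~\ref{lem:key} gives $\lambda$ with $\lambda^2\ne1$ such that the irreducible character $-R_T^G(\lambda)$ occurs. Its degree is $q-1$, so it has $r$-defect zero in $S$.

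For the other groups let $m$ and $\cP$ be as in Lemma~\ref{lem:tori}. Suppose first that $\pi\cap\cP=\varnothing$. Choose $t\in G$ of order $\ell\in\cP$, and put $T=C_G(t)$. Then $\vartheta(t)=0$, and the character $\lambda$ given by Lemma~\ref{lem:key} has order divisible by $\ell$. By (a), the corresponding element $s$ satisfies $C_{G^*}(s)=T^*$. Hence $\chi=\pm R_T^G(\lambda)$ is irreducible and occurs. Let $r\in\pi$, and let $x$ be an $r$-element as in (b). No image of $x$ under $\Aut(S)$ lies in $T/Z$, because $T/Z$ is abelian of order divisible by $\ell$. Thus $\chi$ is $\pi$-vanishing.

Now suppose that $\ell\in\pi\cap\cP$. Take $t$ as in (c), and apply Lemma~\ref{lem:key} to $t^m$ and a maximal torus $T$ containing $t$. We obtain $\lambda$ with $\lambda^m\ne1$ such that some constituent $\chi$ of $R_T^G(\lambda)$ occurs. Since $s^m\ne1$, property (a) shows that $\ell\nmid|C_{G^*}(s)|$. By \eqref{eq:jordan}, $\chi$ has $\ell$-defect zero.

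If $G=\SU_3(5)$, then $\ell=7$, and we apply Lemma~\ref{lem:key} to an element of order $6$ in $X$ instead. It lies in a torus $T$ of order $36$, and we obtain $1\ne s\in T^*$. A nonidentity element of $\PGU_3(5)$ that commutes with an element of order $7$ has centralizer of order $21$ or $63$. So again $\ell\nmid|C_{G^*}(s)|$, and we conclude as before.
\end{proof}

\section{Groups of Lie type in defining characteristic}

Let $B$ be a Borel subgroup of $G$. The constituents of $1_B^G$ are unipotent. Every nonprincipal one has degree divisible by $p$, unless $S$ is $\Sp_{2n}(2)$ with $n\ge3$, $F_4(2)$ or $G_2(3)$; see \cite[Theorem~6.8]{Malle07} and the degrees in \cite[Sections~13.8 and~13.9]{Carter85}. The nonprincipal constituents of $p'$-degree have degrees $1105$, $1105$, $1377$ for $F_4(2)$, and $91$, $91$, $104$ for $G_2(3)$. For $\Sp_{2n}(2)$ they are three characters $\alpha,\beta,\gamma$ with
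\[
\alpha(1)=(2^n-1)(2^{n-1}+1),\quad
\beta(1)=(2^n+1)(2^{n-1}-1),\quad
\gamma(1)=\frac{(2^n+1)(2^{n-1}+1)}3.
\]

\begin{lemma}\label{lem:flag}
If $H$ is bad and $p\in\pi$, then $G=\hat HB$.
\end{lemma}

\begin{proof}
Let $\cE$ be the set of nonprincipal constituents of $1_B^G$ that occur. We must show that $\cE$ is empty. Assume not. The members of $\cE$ have $p'$-degree, so $G=S$ is one of the groups just listed. By Lemma~\ref{lem:proj}, if $\ell\in\pi(S)$ divides neither $|H|$ nor $|B|$, then all nonprincipal constituents of $\Psi_\ell$ lie in $\cE$.

It follows that no prime $\ell\nmid|B|$ divides the degree of every member of $\cE$. Indeed, such a prime would lie outside $\pi$, and would give $\Psi_\ell(1)\equiv1\pmod\ell$. This excludes $F_4(2)$, with $\ell=17$, and $G_2(3)$, with $\ell=13$.

Let $G=\Sp_{2n}(2)$, so that $B$ is a $2$-group. Choose a prime $\ell$ modulo which $2$ has order $2n-2$ if $n$ is odd, and order $n-1$ if $n$ is even. The Sylow $\ell$-subgroups are cyclic, so $\Psi_\ell$ is multiplicity free. Modulo $\ell$,
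\[
(\alpha(1),\beta(1),\gamma(1))\equiv
\begin{cases}(0,2,0),&n\text{ odd, where }\ell\ge5,\\ (2,0,2),&n\text{ even, where }\ell\ge7.\end{cases}
\]
No sum of $1$ and some of these three degrees is divisible by $\ell$. Hence $\ell\in\pi$. Therefore $\cE=\{\beta\}$ if $n$ is odd, and $\cE\subseteq\{\alpha,\gamma\}$ if $n$ is even. In the second case both degrees are divisible by $(2^{n-1}+1)/3>1$. In either case an odd prime divides all degrees in $\cE$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:def}
If $p\in\pi$, then $H$ is not bad.
\end{proposition}

\begin{proof}
Assume that $H$ is bad. By Lemma~\ref{lem:flag}, $|G:B|$ is a $\pi$-number. By Lemma~\ref{lem:bad}(i) there is a prime $r\in\pi(S)\setminus\pi$. Then $r\ne p$ and $r$ divides $|B/Z|$. So $B/Z$ has a linear character $\lambda$ of order $r$, which we inflate to $B$.

Since $r\nmid|H|$, the character $\lambda$ is trivial on $\hat H\cap B$. By Mackey's formula, $[\lambda^G,\vartheta]>0$. Now $\lambda^G=R_T^G(\lambda_T)$ for a maximally split torus $T\le B$. The corresponding element $s\in G^*$ has order $r$ and lies in a Borel subgroup $B^*$. By \eqref{eq:jordan}, $|G^*:C_{G^*}(s)|_{p'}$ is a $\pi'$-number. On the other hand, $|G^*:B^*|=|G:B|$ is a $\pi$-number prime to $p$. The two indices are therefore coprime, and
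\[
G^*=C_{G^*}(s)B^*.
\]
Hence every conjugate of $s$ lies in $B^*$. These conjugates generate a nontrivial solvable normal subgroup of the almost simple group $G^*$, which is impossible.
\end{proof}

\section{Sporadic groups}

In this section $S$ is a sporadic group or the Tits group. Table~\ref{tab:spor} lists certain primes $\ell$ and degrees $d_\ell$ with the following property:
\begin{equation}\label{eq:rule}
\text{if $\ell\notin\pi$, then an irreducible character of degree $d_\ell$ occurs.}
\end{equation}
For $\ell=2$, the entry is the degree of a real-valued irreducible character of odd degree \cite{Atlas85}, and \eqref{eq:rule} is Lemma~\ref{lem:real}. For odd $\ell$, with one exception, $\ell^2\nmid|S|$ and $\Psi_\ell=1_S+\chi$ with $\chi$ irreducible of degree $d_\ell$. Here $\chi$ is the neighbor of $1_S$ in the Brauer tree \cite{HL89}, and \eqref{eq:rule} is Lemma~\ref{lem:proj}.

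Most of these entries can also be recovered from a small projective character. For example, the character of degree $196883$ of the Monster has defect zero at $59$ and $71$, and its square decomposes as
\[
1+196883+21296876+842609326+18538750076+19360062527.
\]
The only nonprincipal constituent of degree prime to $71$ is the one of degree $842609326$, and the only one of degree prime to $59$ is the one of degree $18538750076$. For the Tits group, $\Psi_{13}=26\cdot\overline{26}=1+675$.

The exception is the entry $d_7=249458$ for $Fi_{24}'$. For this we use the rank-three orbit argument of \cite{Yang}.

\begin{lemma}\label{lem:fischer}
If $S=Fi_{24}'$ and $49\nmid|H|$, then the character of degree $249458$ occurs.
\end{lemma}

\begin{proof}
The group $S$ has rank three on the $306936$ transpositions of $Fi_{24}$. The commuting graph has valency $31671$. Its adjacency operator $A$ has the further eigenvalues $351$ and $-81$, whose eigenspaces afford irreducible characters of degrees $57477$ and $249458$. Suppose that the second does not occur, and let $f$ be the indicator function of an $H$-orbit $O$. Then
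\[
Af-351f=\frac{(31671-351)|O|}{306936}\,\mathbf1=\frac{5|O|}{49}\,\mathbf1.
\]
The left side has integer values, so $49$ divides $|O|$ and hence $|H|$.
\end{proof}

\begin{table}[ht]
\small
\[
\begin{array}{l|l|l}
S&\sigma&\ell:d_\ell\\ \hline
M_{11}&2,11^*&2:5\x11;\quad 11:2\x5\\
M_{12}&2,11^*&2:5\x11;\quad 11:2\x3^3\\
M_{22}&7,11&7:5\x11;\quad 11:3\x7\\
M_{23}&2,23&2:3^2\x5\x23;\quad 23:2\x11\\
M_{24}&2,23^*&2:5\x11\x23;\quad 23:2^2\x3^2\x7\\
J_1&7,19&2:7\x11;\quad 7:2^2\x19;\quad 11:2^3\x3\x5;\quad 19:2^3\x7\\
J_2&2,7^*&2:5^2\x7;\quad 7:2\x3^2\x5\\
J_3&2,17^*&2:5\x17\x19;\quad 17:2^7\x3\x5\\
J_4&31,43&2:3\x5\x7\x11\x23\x31\x43;\quad 31,43:2^3\x3^2\x23\x29\x37\\
HS&2,7^*&2:5^2\x7;\quad 7:2^5\x3\x11\\
McL&2,11^*&2:5^3\x7\x11;\quad 11:2^2\x3^2\x7\\
Suz&11,13&11:2^2\x3\x5\x13;\quad 13:2^2\x3^3\x5\x11\\
Co_1&13,23&13:2\x3\x5^3\x23;\quad 23:2^2\x3\x5^2\x7\x13\\
Co_2,Co_3&2,23&2:7\x11\x23;\quad 11:2^3\x5^3\x23;\quad 23:5^2\x11\\
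He&2,17^*&2:3\x5^2\x17;\quad 17:2^7\x7^2\\
Ru&2,29&2:3^3\x29;\quad 29:2^2\x3^2\x7\x13\\
O'N&2,11^*&2:5\x11\x19\x31;\quad 11:2^6\x3^2\x19\\
Fi_{22}&11,13&11:2\x3\x5^2\x7\x13;\quad 13:2^3\x5\x7\x11\\
Fi_{23}&17,23&2:3\x7\x13\x17\x23;\quad 17,23:2^3\x3^3\x11\x13\\
Fi_{24}'&29&2:13\x23\x29;\quad 7:2\x11\x17\x23\x29;\quad 29:3\x7^2\x17\x23\\
HN&2,19^*&2:7\x19;\quad 19:2\x3^4\x5\x11\\
Ly&31,67&31:2^5\x3^2\x7\x37\x67;\quad 67:2^2\x3^2\x5^3\x11\x31\\
Th&19,31&19:2^3\x3^9\x31;\quad 31:5^3\x13\x19\\
B&31,47&23:2^3\x3^3\x5\x11\x13\x19\x31\x47;\quad 31:2\x5^4\x7\x23\x47;\quad 47:3^3\x5\x23\x31\\
M&59,71&2:3^6\x7\x13^2\x17\x19\x31\x59\x71;\quad 59:2^2\x7\x11\x23\x29\x31\x41\x71;\\
&&71:2\x13^2\x29\x31\x47\x59\\
{}^2F_4(2)'&2,13^*&2:5^2\x13;\quad 13:3^3\x5^2
\end{array}
\]
\caption{Degrees satisfying \eqref{eq:rule}. The sets $\sigma$ and the stars are used in Proposition~\ref{prop:spor}.}\label{tab:spor}
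\end{table}

\begin{proposition}\label{prop:spor}
If $S$ is sporadic or the Tits group, then $H$ is not bad.
\end{proposition}

\begin{proof}
Assume that $H$ is bad. We first show that $\sigma\not\subseteq\pi$, where $\sigma$ is the set in Table~\ref{tab:spor}. Suppose otherwise. In the starred rows, the nontrivial irreducible degrees that are $\sigma'$-numbers are as follows \cite{Atlas85}:
\[
\begin{array}{c|c|c|c|c|c|c|c|c|c}
M_{11},M_{12}&M_{24}&J_2&J_3&HS&McL&He&O'N&HN&{}^2F_4(2)'\\ \hline
45&45,231,10395&225&1215&825&5103&1029&58653&2784375&27,675
\end{array}
\]
All are divisible by $3$, contrary to Lemma~\ref{lem:bad}(ii).

For the other rows we use the lists of maximal subgroups \cite{Atlas85,Wilson17,DLP}. They show that no proper subgroup has order divisible by all primes in $\sigma$, except in $Co_2$, $Co_3$, $Ru$ and $Fi_{24}'$. In $Co_2$ and $Co_3$ we obtain $H\cong M_{23}$, and then $\pi=\pi(S)$, contrary to Lemma~\ref{lem:bad}(i). In $Fi_{24}'$ we obtain $H\le29{:}14$. By Lemma~\ref{lem:fischer} the character of degree $249458$ occurs, and this degree is divisible by $29$.

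The group $Ru$ has a permutation character $1+783+3276$ of degree $4060$. Neither nonprincipal constituent occurs, so $H$ is transitive in this action. Thus $4060$ divides $|H|$, which forces $H\cong\PSL_2(29)$. Then $|S|_{\pi'}=13$ is smaller than every nontrivial degree, contrary to Lemma~\ref{lem:bad}(i).

Hence some prime in $\sigma$ lies outside $\pi$. By \eqref{eq:rule}, if a listed prime $\ell$ lies outside $\pi$, then so does every prime divisor of $d_\ell$. In each row, starting from any prime in $\sigma$, repeated use of this rule excludes all but at most one prime divisor of $|S|$. In the Monster, for example, each of $59$ and $71$ excludes the other and also excludes $2$, and the three entries together leave only the prime $5$. Therefore $|\pi|\le1$, contrary to Lemma~\ref{lem:bad}(iii).
\end{proof}

\begin{theorem}\label{thm:simple}
Let $S$ be a nonabelian finite simple group and let $1<H<S$. Then $1_H^S$ has an irreducible constituent whose degree is not coprime to $|H|$.
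\end{theorem}

\begin{proof}
Propositions~\ref{prop:alt}, \ref{prop:nondef}, \ref{prop:def} and \ref{prop:spor} cover all groups except $\PSp_4(3)\cong\PSU_4(2)$. This group has order $2^6\cdot3^4\cdot5$, so a bad subgroup has order divisible by $2$ or $3$, by Lemma~\ref{lem:bad}(iii). Proposition~\ref{prop:def} then applies to one of its two descriptions.
\end{proof}

\section{Hall subgroups of simple groups}\label{sec:hall}

\begin{proposition}\label{prop:hall}
If $H$ is a Hall subgroup of $S$, then a $\pi$-vanishing character occurs.
\end{proposition}

\begin{proof}
For Sylow subgroups this is contained in \cite[Theorem~3.1]{DTZ}; see also \cite{MN12}. Assume that $|\pi|\ge2$. The descriptions of Hall subgroups used below are collected in \cite{VRsurvey}; for odd order in the sporadic groups see also \cite{Gross86}.

Let $S=A_n$. Then either $n$ is prime and $H=A_{n-1}$, or $n\in\{7,8\}$ and $H$ is the intersection of $A_n$ with $S_3\times S_4$ or $S_4\wr S_2$. In all cases $2\in\pi$ and $\Aut(S)=S_n$. If $n$ is odd, then $\chi^{(n-1,1)}$ occurs. It vanishes on the $2$-elements with exactly one fixed point, and $A_n$ contains such elements. If $n=8$, then $\chi^{(6,2)}$ occurs and vanishes on cycle type $(4,4)$.

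Let $S$ be sporadic or the Tits group. If $|H|$ is odd, the possibilities are the following.
\[
\begin{array}{l|l}
\pi&S\\ \hline
\{5,11\}&M_{11},M_{12},M_{22},M_{23},M_{24},J_1,J_4,O'N\\
\{11,23\}&M_{23},M_{24},Co_1,Co_2,Co_3,Fi_{23},Fi_{24}',B\\
\{3,5\},\{3,7\},\{3,19\}&J_1\\
\{5,7\},\{5,31\},\{7,29\},\{7,43\}&J_4\\
\{3,5\},\{5,31\}&O'N\\
\{7,29\};\ \{11,67\}&Ru;\ Ly\text{, respectively}\\
\{23,47\};\ \{29,59\}&B\text{ and }M;\ M\text{, respectively}
\end{array}
\]
In each case Table~\ref{tab:spor} has an entry with $\ell\notin\pi$ such that $|S|_r$ divides $d_\ell$ for some $r\in\pi$. By \eqref{eq:rule}, a character of $r$-defect zero occurs.

If $|H|$ is even, then $S$ is $M_{11}$, $M_{22}$, $M_{23}$, $M_{24}$, $J_1$ or $J_4$, and the largest prime divisor of $|S|$ is not in $\pi$. For $M_{11}$, $M_{23}$ and $M_{24}$, \eqref{eq:rule} gives the constituents of degrees $10$, $22$ and $252$ of $\Psi_{11}$, $\Psi_{23}$ and $\Psi_{23}$. These vanish on all elements of order $8$. For $J_1$ it gives a character of degree $56$, which has $2$-defect zero. For $M_{22}$ and $J_4$ we have $\pi=\{2,3,5\}$. In $M_{22}$ the character of degree $d_7=55$ occurs. In $J_4$ the subgroup $H$ lies in $2^{11}{:}M_{24}$, whose permutation character has a constituent of degree $35411145$. Both characters have $5$-defect zero.

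Let $S$ be of Lie type. By Proposition~\ref{prop:nondef} we may assume that $p\in\pi$; for $\PSp_4(3)\cong\PSU_4(2)$ this holds in one of the two descriptions. Then one of the following holds: $H$ lies in a Borel subgroup; $S=\PSL_n(q)$ and $H$ is parabolic; or $S=\Omega_{2n}^\eta(q)$ with $q$ even and $H$ is the stabilizer of a singular point. In the first case $\St$ occurs, and it has $p$-defect zero. In the other two cases a unipotent character $\chi$ of degree
\[
\frac{q^n-q}{q-1}\qquad\text{or}\qquad\frac{q(q^{n-2}+\eta)(q^n-\eta)}{q^2-1}
\]
occurs. It is the only member of its Lusztig family, so $\chi=\sum_Tc_TR_T^G(1)$ for suitable scalars $c_T$. If $u$ is regular unipotent, then $R_T^G(1)(u)=1=[R_T^G(1),1_G]$ for every $T$. Hence $\chi(u)=[\chi,1_G]=0$. The set of regular unipotent elements is invariant under $\Aut(S)$, so $\chi$ is $\pi$-vanishing.
\end{proof}

\section{Normal Hall subgroups}

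Now $G$ is any finite group and $\pi$ is any set of primes. If $H\le G$ and $N\lhd G$, then the constituents of $1_{HN}^G$ are constituents of $1_H^G$. By Mackey's formula, every irreducible constituent of $1_{H\cap N}^N$ lies under an irreducible constituent of $1_H^G$. In particular, if $H\cap N=1$, then every irreducible character of $N$ does so.

\begin{theorem}\label{thm:main}
Let $H$ be a $\pi$-subgroup of a finite group $G$. Then every irreducible constituent of $1_H^G$ has $\pi'$-degree if and only if $G$ has a normal Hall $\pi$-subgroup $K$ with $K'\le H$.
\end{theorem}

\begin{proof}
If such a $K$ exists, the constituents of $1_H^G$ are characters of $G/K'$. This group has a normal abelian Hall $\pi$-subgroup, so they have $\pi'$-degree by It\^o's theorem.

Conversely, assume the condition on degrees. It passes to the pairs $(N,H\cap N)$ and $(G/N,HN/N)$ for $N\lhd G$. We show by induction on $|G|$ that $G$ has a normal Hall $\pi$-subgroup. We may assume that $G$ is neither a $\pi$-group nor a $\pi'$-group. If $G$ is simple, choose a nontrivial $\pi$-subgroup containing $H$. It is proper and again satisfies the condition, contrary to Theorem~\ref{thm:simple}.

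So $G$ has a proper minimal normal subgroup $N$. By induction, $N$ is a $\pi$-group or a $\pi'$-group, and $G/N$ has a normal Hall $\pi$-subgroup $L/N$. In the first case $L$ is the required subgroup.

In the second case $L=NK$ with $K\in\Hall_\pi(G)$, by the Schur--Zassenhaus theorem. Since $H\cap N=1$, every $\psi\in\Irr(N)$ lies under a character of $\pi'$-degree. Its inertia group has $\pi'$-index in $G$, and therefore contains $L$. Let $k\in K$ have prime power order. By Brauer's permutation lemma $k$ fixes every conjugacy class of $N$, and by coprimality it fixes an element of each class. Thus $C_N(k)$ meets every class of $N$, so $C_N(k)=N$. It follows that $L=N\times K$ and $K\lhd G$.

Finally, $H\le K$, and the constituents of $1_H^K$ have $\pi'$-degree. They are therefore linear, and $K'\le\ker(1_H^K)\le H$.
\end{proof}

\begin{corollary}
Let $G$ be a finite transitive permutation group with point stabilizer $H$. All irreducible constituents of the permutation character have degree coprime to $|H|$ if and only if $H$ lies in a normal abelian Hall subgroup of $G$. This never happens if $G$ is primitive and $H\ne1$.
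\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\pi=\pi(H)$. A normal subgroup $K'$ contained in $H$ is trivial. A nontrivial normal abelian subgroup of a primitive group is regular, and so does not contain $H\ne1$.
\end{proof}

The reduction for the second theorem follows the pattern of \cite{DPSS,MN12}, with one further case caused by nonabelian $\pi$-chief factors. We use two known results. If an abelian group acts faithfully and coprimely on a characteristically simple group $N$, then it has a regular orbit on $\Irr(N)$ \cite[Lemma~2.8]{DPSS}. If $U$ is a proper subgroup of a nonabelian simple group $T$, then some element of $T$ of prime power order has no $\Aut(T)$-conjugate in $U$; this is a theorem of Guralnick and Saxl, see \cite[Theorem~2.1]{GMP}.

\begin{theorem}\label{thm:zeros}
Let $G$ be a finite group and let $H\in\Hall_\pi(G)$. Then $H$ is normal in $G$ if and only if no irreducible constituent of $1_H^G$ vanishes on an element of $H$ of prime power order.
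\end{theorem}

\begin{proof}
If $H$ is normal, it lies in the kernel of every constituent. For the converse, note that every $\pi$-element of prime power order is conjugate into $H$, and that the hypothesis passes to quotients. Let $G$ be a counterexample of least order. Then $H\ne1$ and $O_\pi(G)=1$. If $N$ is a minimal normal subgroup, then $NH\lhd G$.

Suppose first that $N$ is not a $\pi'$-group. Then $N=S_1\times\cdots\times S_k$ with the $S_i$ nonabelian simple, and $H\cap N$ is the product of the proper nontrivial Hall subgroups $H\cap S_i$. By Proposition~\ref{prop:hall} there are a constituent $\psi$ of $1_{H\cap S_1}^{S_1}$ and a $\pi$-element $x_1\in S_1$ of prime power order such that $\psi$ vanishes on all $\Aut(S_1)$-conjugates of $x_1$. Put $x=x_1\cdots x_k$, where $x_i\in S_i$ is a $G$-conjugate of $x_1$. Every $G$-conjugate of $\psi\times1\times\cdots\times1$ vanishes at $x$. By Clifford's theorem, so does a constituent of $1_H^G$ lying over this character, a contradiction.

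Hence $N$ is a $\pi'$-group, and $C_H(N)\le O_\pi(NH)=1$. Choose $A\le H$ such that $NA/N$ is a minimal normal subgroup of $G/N$. Every $\lambda\in\Irr(N)$ lies under a constituent of $1_H^G$. That constituent is induced from the inertia group of $\lambda$. It is therefore enough to find $\lambda$ and an element $x\in A$ of prime power order such that no $G$-conjugate of $x$ fixes $\lambda$. If $A$ is abelian, take $\lambda$ in a regular $A$-orbit and $x$ of prime order.

Otherwise $A=T_1\times\cdots\times T_k$ with the $T_i$ nonabelian simple. By the Feit--Thompson theorem, $2\in\pi$ and $N$ is elementary abelian. Regard $\Irr(N)$ as a module, and let $W$ be a nontrivial irreducible $T_1$-submodule. Let $E$ be the field $\operatorname{End}_{T_1}(W)$, and choose $0\ne\lambda\in W$. The stabilizer $U$ of $E\lambda$ in $T_1$ is proper, since $T_1$ is perfect.

Suppose that $tc$ fixes $\lambda$, where $t\in T_1$ and $c\in T_2\cdots T_k$. Then $W^c$ is an irreducible $T_1$-submodule meeting $W$ nontrivially. So $c$ preserves $W$ and acts on it as an element of $E$, and hence $t\in U$.

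Choose $x_1\in T_1$ of prime power order with no $\Aut(T_1)$-conjugate in $U$. Put $x=x_1\cdots x_k$, where $x_i\in T_i$ and $x_iN$ is a $G$-conjugate of $x_1N$. Modulo $N$, the $T_1$-component of every $G$-conjugate of $x$ is an $\Aut(T_1)$-conjugate of $x_1$. Hence no conjugate of $x$ fixes $\lambda$, which is the final contradiction.
\end{proof}

\begin{remark}
The assumption in Theorem~\ref{thm:main} that $H$ is a $\pi$-group cannot be dropped. For $A_4<A_5$ the constituents have degrees $1$ and $4$, which are prime to $3$, but $A_5$ has no normal Sylow $3$-subgroup. Also, $H$ itself need not be normal, as a subgroup of order $2$ in $A_4$ shows with $\pi=\{2\}$.

One may ask whether the two theorems have a common extension. If $H$ is any $\pi$-subgroup and no irreducible constituent of $1_H^G$ vanishes on a $\pi$-element of prime power order, must $G$ have a normal Hall $\pi$-subgroup? Proposition~\ref{prop:nondef} gives the corresponding assertion for the simple groups covered there. We have not proved it in general.
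\end{remark}

\end{document}
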